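# Estimation of Quantum Entropies with a Nearly Optimal Number of Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many calls to a circuit preparing a purification of a $d$-dimensional state are needed to estimate its entropy within $\varepsilon$. We show that $O(d/\sqrt\varepsilon+(\log d)/\varepsilon)$ calls suffice for the von Neumann entropy. The best previous bound was $\widetilde O(d/\varepsilon)$, and ours meets the known lower bound up to logarithmic factors. The method writes the entropy into the phase of a weakly driven bosonic field, at a cost set by the fluctuations of that field. It also settles, up to logarithmic factors, the query complexity of the quantum Rényi and Tsallis entropies of every order $0<\alpha<1$. For classical distributions we determine these two complexities up to constants.

## 1. Introduction

The entropies of a quantum state measure its compressibility and, for a subsystem of a pure state, its entanglement. Their estimation is a basic task of quantum property testing. It is studied in two models: one receives either independent copies of the state, or a circuit that prepares a purification of it and can be run backwards.

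The first model is now well understood. Following Acharya et al. (2020) and Fanizza et al. (2026), the number of copies needed for the von Neumann entropy was determined by Wang (2026) and Chen, Gao and Wang (2026). Chen and Wang (2026) gave nearly optimal estimators of the Rényi and Tsallis entropies.

In the second model, only the dependence on the dimension is known. For the von Neumann entropy, Gilyén and Li (2020) used $\widetilde O(d/\varepsilon^{3/2})$ queries. Huang et al. (2026) reduced this to $\widetilde O(r/\varepsilon)$ for states of rank at most $r$. Using the simulation of queries by copies due to Tang et al. (2025), Wang (2026) proved the lower bound $\widetilde\Omega(d/\sqrt\varepsilon+1/\varepsilon)$. A polynomial gap therefore remains. Similar gaps remain for Rényi entropies (Wang, Zhang and Li, 2024), even for classical distributions (Xiong et al., 2026). Chen et al. (2026) list two related open questions: optimal algorithms for quantum entropies, and the Tsallis entropy of order below one.

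In this paper we close these polynomial gaps for all orders $0<\alpha\le1$. The earlier algorithms transform eigenvalues by polynomials and then estimate amplitudes, so the cost of resolving small eigenvalues is multiplied by a factor of order $1/\varepsilon$. Our cost is a sum of two terms. The first is governed by the first derivative of the entropy and scales as $1/\varepsilon$. The second is governed by its second derivative. It carries the dimension, but scales only as $1/\sqrt\varepsilon$.

We use several existing ideas.

- The passage from Gram matrices to algorithms is the adversary method for state conversion (Lee et al., 2011), in the catalytic form of Belovs and Yolcu (2023) and Belovs et al. (2024).
- Kothari and O'Donnell (2023) showed that the query cost of a scalar mean is governed by its standard deviation.
- Using a state as a Hamiltonian goes back to Lloyd et al. (2014), and coupling to it through a maximally entangled vector appears in Gilyén and Li (2020).
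- Producing a phase by driving an oscillator around a closed loop is the principle of the gate of Sørensen and Mølmer (2000).

Section 2 fixes the problem. Section 3 develops the method and states the main theorem. Section 4 derives the bounds for each entropy and compares them with lower bounds. The proofs are collected in the appendix.

## 2. Entropies and purified access

Let $H=\mathbb C^d\otimes\mathbb C^{d'}$ with $d\ge2$. An unknown unitary $U$ prepares $\psi=U|0\rangle\in H$, and $\rho$ is the reduced state of $\psi$ on $\mathbb C^d$. A *query* is a use of $U$, $U^\dagger$ or a controlled version of either. Other operations are free. The reflection $R_\psi=I-2|\psi\rangle\langle\psi|$, controlled or not, costs two queries.

We treat two cases together.

- **(Q)** The object of interest is the state. We set $\tilde\rho=\rho^{\mathsf T}$ and $\kappa=d$.
- **(C)** The object of interest is the distribution obtained by measuring $\rho$ in the standard basis. We let $\tilde\rho$ be the diagonal part of $\rho$, and $\kappa=1$.

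Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\tilde\rho$, and put $P_\alpha=\sum_i\lambda_i^\alpha$. The Rényi and Tsallis entropies are
$$S_\alpha=\frac{\log P_\alpha}{1-\alpha},\qquad T_\alpha=\sum_i f_\alpha(\lambda_i),\qquad f_\alpha(\lambda)=\frac{\lambda^\alpha-\lambda}{1-\alpha}.$$
With $f_1(\lambda)=-\lambda\log\lambda$, the quantity $T_1$ in case (Q) is the von Neumann entropy. Note that $f_\alpha''(\lambda)=-\alpha\lambda^{\alpha-2}$ for every $\alpha$.

To *estimate within $\varepsilon$* means to have error at most $\varepsilon$ with probability at least $2/3$. The order $\alpha\in(0,2)$ is fixed. The letters $C,c$ and the $O,\Omega,\Theta$ notation denote positive constants depending only on $\alpha$, and a tilde hides logarithmic factors. Inner products are antilinear in the first argument.

## 3. Framework and method

The aim is to generate the phase $e^{itF(\psi)}$ for $t$ up to order $1/\varepsilon$, where $F$ is close to an affine function of the entropy. A Fourier transform in $t$ then reveals $F$. We first work with a finite set $\mathcal X\subset H$ of possible unit vectors $\psi$.

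Let $(\phi_\psi)_{\psi\in\mathcal X}$ be unit vectors of a finite-dimensional space $L$. We say that this family has *cost at most $\Gamma$* if there are a Hilbert space $W$ and vectors $v_\psi\in H\otimes W$ with $\|v_\psi\|^2\le\Gamma$ such that, for all $\psi,\psi'\in\mathcal X$,
$$\langle\psi,\psi'\rangle\big(1-\langle\phi_\psi,\phi_{\psi'}\rangle\big)=\langle v_\psi,v_{\psi'}\rangle-\langle R_\psi v_\psi,R_{\psi'}v_{\psi'}\rangle.\tag{1}$$
A family of phases is the case $L=\mathbb C$. The next lemma is due to Belovs and Yolcu (2023). We recall its short proof in the appendix.

**Lemma 1.** *Suppose that $(\phi_\psi)$ has cost at most $\Gamma$, and let $N\ge1$. There is an algorithm using one copy of $\psi$ and $N$ controlled reflections $R_\psi$ whose final state, for every $\psi\in\mathcal X$, is within distance $2\sqrt{\Gamma/N}$ of $\psi\otimes\phi_\psi$ tensored with a fixed vector.*

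### 3.1 Phases generated by a driven field

Let $K$ be a Hilbert space and let $Y=\sum_{a,b}|a\rangle\langle b|\otimes Y_{ab}$ be a bounded self-adjoint operator on $\mathbb C^d\otimes K$. We extend $Y$ by the identity on $\mathbb C^{d'}$. Averaging it in the state $\psi$ gives the self-adjoint operator
$$M_\psi=\sum_{a,b}\rho_{ba}Y_{ab}\quad\text{on }K.$$
Fix $\eta\in K$ and a continuous integrable function $\Omega:\mathbb R\to\mathbb C$. We make two assumptions.

- **A1.** For each $\psi\in\mathcal X$ there is a $C^1$ path $\beta_\psi:\mathbb R\to K$, tending to $0$ at both $-\infty$ and $+\infty$, such that
$$i\beta_\psi'(s)=M_\psi\beta_\psi(s)+\Omega(s)\eta.$$
- **A2.** Let $G_\psi(s)$ be the Hermitian matrix with entries $\langle\beta_\psi(s),Y_{ab}\beta_\psi(s)\rangle$. There is a continuous integrable function $\sigma>0$ such that, for all $\psi\in\mathcal X$ and all $s$,
$$\|Y(\psi\otimes\beta_\psi(s))\|^2+\min_{z\in\mathbb R}\operatorname{tr}\big[\rho\,(G_\psi(s)-zI)^2\big]\le\sigma(s)^2.$$

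Assumption A1 describes the amplitude of a field that starts in the vacuum and returns to it exactly. Assumption A2 bounds the fluctuation of its coupling to $\psi$.

**Theorem 1.** *Under A1 and A2, the number*
$$\vartheta(\psi)=-\int_{\mathbb R}\overline{\Omega(s)}\,\langle\eta,\beta_\psi(s)\rangle\,ds$$
*is real, and the phases $e^{i\vartheta(\psi)}$ have cost at most $\int_{\mathbb R}\sigma(s)\,ds$.*

Multiplying $\eta$ by $\sqrt t$ multiplies $\vartheta$ by $t$. The first term in A2 then contributes only a factor $\sqrt t$ to the cost. This is the source of our gain.

### 3.2 Main theorem

For $\delta\in(0,1]$, let $h_\delta$ be a primitive of $\lambda\mapsto(\lambda+\delta)^{\alpha-2}$. Define
$$B_\delta(\psi)=\sum_i\lambda_i(\lambda_i+\delta)^{\alpha-2},\qquad V_\delta(\psi)=\min_{z\in\mathbb R}\sum_i\lambda_i\big(h_\delta(\lambda_i)-z\big)^2.$$
Up to constants, these are regularized versions of $\sum_i\lambda_i|f_\alpha''(\lambda_i)|$ and of the variance of $f_\alpha'(\lambda_i)$ under the weights $\lambda_i$.

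We apply Theorem 1 to a field with one family of modes for each spectral scale. The drive contains only frequencies that no nonnegative eigenvalue can absorb, which is why A1 holds.

**Lemma 2.** *There is a constant $c_\alpha>0$ with the following property. For each $\delta\in(0,1]$ there are a known number $\ell$ and a known continuous function $g:[0,1]\to(0,\infty)$ such that $F(\psi)=\sum_i g(\lambda_i)$ satisfies:*

*(i) $|F(\psi)-\ell+c_\alpha T_\alpha|\le Cr\delta^\alpha$ whenever $\operatorname{rank}\tilde\rho\le r$;*

*(ii) if $B_\delta\le B$ and $V_\delta\le V$ on $\mathcal X$, then for every $t\ge0$ the phases $e^{itF(\psi)}$ have cost at most $C\big(1+\sqrt{\kappa tB}+t\sqrt V\big)$.*

The restriction to finite sets can now be removed.

**Theorem 2.** *Let $\varepsilon>0$ and $\delta\in(0,1]$. Let $\mathcal E$ be any set of unit vectors of $H$ on which $\operatorname{rank}\tilde\rho\le r$, $B_\delta\le B$ and $V_\delta\le V$. There is an algorithm that always makes at most*
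$$C\left(1+\sqrt{\frac{\kappa B}{\varepsilon}}+\frac{\sqrt V}{\varepsilon}\right)$$
*queries and, for every $\psi\in\mathcal E$, returns $\widehat T$ such that $|\widehat T-T_\alpha|\le\varepsilon+Cr\delta^\alpha$ with probability at least $4/5$.*

## 4. Application to entropy estimation

Throughout this section, $0<\varepsilon\le1$.

**Theorem 3.** *The von Neumann entropy of a $d$-dimensional state can be estimated within $\varepsilon$ with*
$$O\left(\frac d{\sqrt\varepsilon}+\frac{\log d}\varepsilon\right)$$
*queries. If the rank is known to be at most $r$, then $O\big(\sqrt{dr/\varepsilon}+\log(2r)/\varepsilon\big)$ queries suffice.*

**Theorem 4.** *In both cases (Q) and (C), the following numbers of queries suffice for estimation within $\varepsilon$:*

*(i) $O\big(\sqrt\kappa\,(d/\varepsilon)^{1/(2\alpha)}+d^{1-\alpha}/\varepsilon\big)$ for $T_\alpha$, if $0<\alpha<1$;*

*(ii) $O\big(\sqrt\kappa\,(d/\varepsilon)^{1/(2\alpha)}+d^{1/(2\alpha)-1/2}/\varepsilon\big)$ for $S_\alpha$, if $0<\alpha<1$;*

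*(iii) $O\big(\sqrt{\kappa d/\varepsilon}+d^{1/2-1/(2\alpha)}/\varepsilon\big)$ for $S_\alpha$, if $1<\alpha<2$.*

### 4.1 Quantum states

The table compares our bounds with the lower bounds of Wang (2026), in the form stated in Section 1.2.1 of that paper. We use them only to assess optimality.

| Entropy | Lower bound (Wang, 2026) | This paper |
|---|---|---|
| von Neumann | $\Omega\Big(\frac{d}{\sqrt\varepsilon\log d+\varepsilon\log^2d}+\frac{\log d}{\varepsilon}\Big)$ | $O\Big(\frac d{\sqrt\varepsilon}+\frac{\log d}\varepsilon\Big)$ |
| Tsallis, $0<\alpha<1$ | $\widetilde\Omega\Big(\frac{d^{1/2+1/(2\alpha)}}{\varepsilon^{1/(2\alpha)}}+\frac{d^{1-\alpha}}\varepsilon\Big)$ | same expression, no logarithms |
| Rényi, $0<\alpha<1$ | $\widetilde\Omega\Big(\frac{d^{1/2+1/(2\alpha)}}{\varepsilon^{1/(2\alpha)}}+\frac{d^{1/(2\alpha)-1/2}}\varepsilon\Big)$ | same expression, no logarithms |
| Rényi, $1<\alpha<2$ | $\widetilde\Omega\Big(\frac d{\varepsilon^{1/(2\alpha)}}+\frac{d^{1/2-1/(2\alpha)}}\varepsilon\Big)$ | $O\Big(\frac d{\sqrt\varepsilon}+\frac{d^{1/2-1/(2\alpha)}}\varepsilon\Big)$ |

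The first three complexities are thus determined up to logarithmic factors, jointly in $d$ and $\varepsilon$. For the von Neumann entropy, the two bounds differ by a factor $O(\log d)$ when $\varepsilon\le(\log d)^{-2}$. They agree up to a constant when $\varepsilon\le(\log d)^2/d^2$.

For Rényi entropies, the previous upper bounds were $\widetilde O(d^{1/2+1/(2\alpha)}/\varepsilon^{1+1/(2\alpha)})$ for $\alpha<1$ (Wang, Zhang and Li, 2024) and $\widetilde O(d/\varepsilon)$ for $1<\alpha<2$ (Huang et al., 2026).

### 4.2 Probability distributions

In case (C) we can prove lower bounds without logarithmic loss.

**Theorem 5.** *Let $0<\alpha<1$. There are $d_0$ and $\varepsilon_0>0$ such that, for $d\ge d_0$ and $\varepsilon\le\varepsilon_0$, the query complexities of estimating $T_\alpha$ and $S_\alpha$ within $\varepsilon$ in case (C) are respectively*
$$\Theta\left(\Big(\frac d\varepsilon\Big)^{\frac1{2\alpha}}+\frac{d^{1-\alpha}}\varepsilon\right)\qquad\text{and}\qquad\Theta\left(\Big(\frac d\varepsilon\Big)^{\frac1{2\alpha}}+\frac{d^{\frac1{2\alpha}-\frac12}}\varepsilon\right).$$

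For $S_\alpha$, the previous upper bound was $\widetilde O(d^{1/(2\alpha)}/\varepsilon^{\max\{1,1/(2\alpha)\}})$ (Xiong et al., 2026), so the improvement is polynomial when $\alpha>1/2$. For $T_\alpha$, Gao et al. (2026) obtained nearly optimal bounds in part of the range. The second term of each lower bound is known (Chen et al., 2026; Xiong et al., 2026). The first was known only up to logarithmic or subpolynomial factors, and under restrictions on $\varepsilon$.

**Remark.** In case (C) with $\alpha=1$, the proof of Theorem 3 gives $O(\sqrt{d/\varepsilon}+(\log d)/\varepsilon)$. The bound $\widetilde O(\sqrt d/\varepsilon)$ of Shin and Jeong (2025) has been described as nearly optimal. That description can therefore hold only for its dependence on $d$.

## 5. Discussion and conclusions

We have reduced entropy estimation to bounding two explicit quantities, $B_\delta$ and $V_\delta$. This determines the polynomial dependence of the query complexity on both dimension and accuracy for all orders $0<\alpha\le1$. Since $\psi$ purifies each marginal of $\rho$, Theorem 3 also applies to conditional entropy and mutual information.

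Several points remain open. Our results count queries only, and we make no claim about the number of other gates. For quantum states, logarithmic gaps remain when $\alpha\le1$, and a polynomial gap in $\varepsilon$ remains when $1<\alpha<2$. Finally, our bound for rank $r$ improves on $\widetilde O(r/\varepsilon)$ only when $\varepsilon\lesssim r/d$. We do not know whether $\widetilde O(r/\sqrt\varepsilon+1/\varepsilon)$ queries suffice in every ambient dimension.

## Appendix A. Proofs

### A.1 Proof of Lemma 1

Since $\mathcal X$ is finite and $H$ is finite-dimensional, we may take $W$ finite-dimensional. Fix a unit vector $e\in L$. By (1), the families
$$(\psi\otimes e)\oplus R_\psi v_\psi\qquad\text{and}\qquad(\psi\otimes\phi_\psi)\oplus v_\psi$$
have the same Gram matrix. Hence a unitary $Z$ of $(H\otimes L)\oplus(H\otimes W)$, independent of $\psi$, maps the first family to the second.

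Work in $(H\otimes L)^{\oplus N}\oplus(H\otimes W)$. For $j=1,\dots,N$, apply $R_\psi$ to the last summand, and then apply $Z$ to the $j$th and last summands. This sequence maps
$$N^{-1/2}\big((\psi\otimes e)^{\oplus N}\oplus v_\psi\big)\quad\text{to}\quad N^{-1/2}\big((\psi\otimes\phi_\psi)^{\oplus N}\oplus v_\psi\big).$$
The algorithm starts from the same vector with $v_\psi$ replaced by $0$, which it prepares from one copy of $\psi$. Dropping $N^{-1/2}v_\psi$ from both the input and the output causes an error of at most $2\sqrt{\Gamma/N}$. ∎

### A.2 Proof of Theorem 1

**Exponential vectors.** In the Fock space $\mathcal F=\bigoplus_{n\ge0}K^{\otimes n}$, put
$$\mathrm e(\beta)=\bigoplus_{n}\frac{\beta^{\otimes n}}{\sqrt{n!}},\qquad \mathrm e(\beta;\gamma)=\frac{d}{d\tau}\,\mathrm e(\beta+\tau\gamma)\Big|_{\tau=0}.$$
The second vector is linear in $\gamma$. Differentiating the identity $\langle\mathrm e(\beta_1),\mathrm e(\beta_2)\rangle=e^{\langle\beta_1,\beta_2\rangle}$ gives, for every $z\in\mathbb C$,
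$$\langle\mathrm e(\beta_1),\mathrm e(\beta_2;\gamma)\rangle=\langle\beta_1,\gamma\rangle e^{\langle\beta_1,\beta_2\rangle},\tag{2}$$
$$\|\mathrm e(\beta;\gamma)-z\,\mathrm e(\beta)\|^2=\big(\|\gamma\|^2+|\langle\beta,\gamma\rangle-z|^2\big)e^{\|\beta\|^2}.\tag{3}$$

**The path of states.** Define
$$\chi_\psi(s)=-i\int_{-\infty}^s\overline{\Omega(s')}\langle\eta,\beta_\psi(s')\rangle\,ds',\qquad\Phi_\psi(s)=e^{\chi_\psi(s)}\,\mathrm e(\beta_\psi(s)).$$
We use the indices $1,2$ for objects attached to two vectors $\psi_1,\psi_2\in\mathcal X$. By A1,
$$\frac d{ds}\langle\beta_1,\beta_2\rangle=-i\langle\beta_1,(M_2-M_1)\beta_2\rangle+i\overline\Omega\langle\eta,\beta_2\rangle-i\Omega\langle\beta_1,\eta\rangle.$$
The last two terms cancel against $\chi_2'$ and $\overline{\chi_1'}$. Therefore
$$\frac d{ds}\langle\Phi_1,\Phi_2\rangle=-i\langle\beta_1,(M_2-M_1)\beta_2\rangle\,\langle\Phi_1,\Phi_2\rangle.\tag{4}$$
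Taking $\psi_1=\psi_2$ shows that $\|\Phi_\psi(s)\|=1$ for all $s$. Since $\beta_\psi(s)\to0$, the limit $\chi_\psi(+\infty)=i\vartheta(\psi)$ is purely imaginary. Thus $\langle\Phi_1,\Phi_2\rangle$ moves from $1$ at $-\infty$ to $e^{i(\vartheta(\psi_2)-\vartheta(\psi_1))}$ at $+\infty$.

**Factorizing the derivative.** For fixed $\psi$ and $s$, let $D:K\to\mathcal F$ be the linear map $D\gamma=e^{\chi_\psi}\mathrm e(\beta_\psi;\gamma)$. Define three vectors of $H\otimes\mathcal F$:
$$b_\psi=\psi\otimes\Phi_\psi,\qquad x_\psi=(I\otimes D)\,Y(\psi\otimes\beta_\psi),\qquad a_\psi=x_\psi-\psi\otimes DM_\psi\beta_\psi.$$
We have $(\langle\psi|\otimes I)Y(\psi\otimes\beta_\psi)=M_\psi\beta_\psi$. So $a_\psi$ is the orthogonal projection of $x_\psi$ on $\psi^\perp\otimes\mathcal F$, and
$$R_\psi a_\psi=a_\psi,\qquad R_\psi b_\psi=-b_\psi,\qquad\langle a_\psi,b_\psi\rangle=0.$$
For any real $z$, the vector $a_\psi$ is also the projection of $x_\psi-zb_\psi$. Expand the latter in an orthonormal basis of $H$ and apply (3) to each component. This gives
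$$\|a_\psi\|^2\le\|x_\psi-zb_\psi\|^2=\|Y(\psi\otimes\beta_\psi)\|^2+\operatorname{tr}\big[\rho(G_\psi-zI)^2\big].$$
By A2, $\|a_\psi(s)\|\le\sigma(s)$.

Put $y=\langle\psi_1\otimes\beta_1,Y(\psi_2\otimes\beta_2)\rangle$. By (2) and self-adjointness,
$$\langle b_1,a_2\rangle=\langle\Phi_1,\Phi_2\rangle\big(y-\langle\psi_1,\psi_2\rangle\langle\beta_1,M_2\beta_2\rangle\big),$$
$$\langle a_1,b_2\rangle=\langle\Phi_1,\Phi_2\rangle\big(y-\langle\psi_1,\psi_2\rangle\langle\beta_1,M_1\beta_2\rangle\big).$$
Subtracting and using (4), we obtain
$$-\frac d{ds}\langle b_1,b_2\rangle=i\langle a_1,b_2\rangle-i\langle b_1,a_2\rangle.\tag{5}$$

**Conclusion.** Take $W=L^2(\mathbb R;\mathcal F)$ and
$$v_\psi(s)=\frac1{\sqrt2}\left(\frac{a_\psi(s)}{\sqrt{\sigma(s)}}+i\sqrt{\sigma(s)}\,b_\psi(s)\right).$$
Then $\|v_\psi(s)\|^2\le\sigma(s)$. The reflection $R_\psi$ changes only the sign of the second term. Hence $\langle v_1(s),v_2(s)\rangle-\langle R_1v_1(s),R_2v_2(s)\rangle$ equals the right side of (5). Integrating over $s$ gives (1). ∎

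### A.3 Proof of Lemma 2

**The drive.** Fix once and for all a nonzero real smooth function $w$ supported in $[1,2]$. For $x\ge0$, set
$$\Omega(s)=\int w(k)e^{iks}dk,\qquad u(s,x)=-\int\frac{w(k)e^{iks}}{x+k}dk,\qquad\theta(x)=2\pi\int\frac{w(k)^2}{x+k}dk.$$
Direct differentiation and Plancherel's identity give
$$i\partial_su=xu+\Omega,\qquad-\int\overline{\Omega(s)}\,u(s,x)\,ds=\theta(x).\tag{6}$$
Two integrations by parts in $k$ give
$$|u(s,x)|\le\frac C{(1+s^2)(1+x)},\qquad|\partial_xu(s,x)|\le\frac C{(1+s^2)(1+x)^2}.\tag{7}$$
Choose $\Lambda>1$ with $\Lambda^{\alpha-2}\le\delta^\alpha$, and define
$$g(\lambda)=\int_\delta^\Lambda\xi^{\alpha-1}\theta(\lambda/\xi)\,d\xi.$$

**Proof of (i).** The function $\theta$ is positive, decreasing and strictly convex, and $|\theta^{(j)}(x)|\le C(1+x)^{-1-j}$ for $j\le2$. Since $0<\alpha<2$, the integral
$$g_*(\lambda)=\int_0^\infty\xi^{\alpha-1}\Big(\theta(\lambda/\xi)-\theta(0)-\theta'(0)\frac\lambda\xi\mathbf 1_{\xi>1}\Big)d\xi$$
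defines a continuous function on $[0,1]$ with $g_*(0)=0$. For $\lambda>0$, differentiation under the integral yields
$$g_*''(\lambda)=\alpha c_\alpha\lambda^{\alpha-2},\qquad c_\alpha=\frac1\alpha\int_0^\infty x^{1-\alpha}\theta''(x)\,dx\in(0,\infty).$$
Hence $g_*+c_\alpha f_\alpha$ is linear.

The part of the integral $g_*$ over $[\delta,\Lambda]$ differs from $g$ by a known affine function. The part over $(0,\delta)$ is at most $\theta(0)\delta^\alpha/\alpha$ in absolute value. The part over $(\Lambda,\infty)$ is at most $C\Lambda^{\alpha-2}\le C\delta^\alpha$. Both of these parts vanish at $\lambda=0$. We now sum over the eigenvalues. Because $\sum_i\lambda_i=1$, the affine terms add up to a known number, and (i) follows.

**Proof of (ii).** Let $K$ be the space of square-integrable functions from $[\delta,\Lambda]$ to $d\times d$ matrices, with the Hilbert–Schmidt inner product. Let $L_{ab}$ denote left multiplication by $|a\rangle\langle b|$. Put
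$$E=\sum_{a,b}|a\rangle\langle b|\otimes L_{ab}\ \text{ in case (Q)},\qquad E=\sum_a|a\rangle\langle a|\otimes L_{aa}\ \text{ in case (C)}.$$
In both cases $E$ is self-adjoint and $E^2=\kappa E$. Its average in the state $\psi$ is left multiplication by $\tilde\rho$.

Let $Y$ act as $E/\xi$ at the point $\xi$, so that $M_\psi$ acts as left multiplication by $\tilde\rho/\xi$. Take
$$\eta(\xi)=\sqrt{t\xi^{\alpha-1}}\;I,\qquad\beta_\psi(s)(\xi)=\sqrt{t\xi^{\alpha-1}}\;u(s,\tilde\rho/\xi).$$
By (6) and (7), assumption A1 holds and $\vartheta(\psi)=tF(\psi)$.

To check A2, note that $\lambda+\xi\ge(\lambda+\delta+\xi)/2$ for $\xi\ge\delta$. Rescaling $\xi$ then gives
$$\int_\delta^\infty\frac{\xi^{\alpha-1}}{(\lambda+\xi)^2}\,d\xi\le C(\lambda+\delta)^{\alpha-2}.\tag{8}$$
From $E^2=\kappa E$, (7) and (8), we get
$$\|Y(\psi\otimes\beta_\psi(s))\|^2=\kappa t\sum_i\lambda_i\int_\delta^\Lambda\xi^{\alpha-3}|u(s,\lambda_i/\xi)|^2d\xi\le\frac{C\kappa tB}{(1+s^2)^2}.$$

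Next, $\operatorname{tr}(\beta^\dagger|a\rangle\langle b|\beta)=(\beta\beta^\dagger)_{ba}$ for any matrix $\beta$. Therefore $G_\psi(s)=\gamma_s(\tilde\rho)^{\mathsf T}$, where
$$\gamma_s(\lambda)=t\int_\delta^\Lambda\xi^{\alpha-2}|u(s,\lambda/\xi)|^2d\xi.$$
In both cases it follows that
$$\operatorname{tr}\big[\rho(G_\psi(s)-zI)^2\big]=\sum_i\lambda_i(\gamma_s(\lambda_i)-z)^2.$$
By (7) and (8),
$$|\gamma_s'(\lambda)|\le\frac{Ct}{(1+s^2)^2}\int_\delta^\infty\frac{\xi^\alpha}{(\lambda+\xi)^3}\,d\xi\le\frac{Ct}{(1+s^2)^2}\,h_\delta'(\lambda).$$
The variance of numbers $y_i$ under the weights $\lambda_i$ equals $\frac12\sum_{i,j}\lambda_i\lambda_j(y_i-y_j)^2$. So the second term of A2 is at most $Ct^2V(1+s^2)^{-4}$.

Thus A2 holds with $\sigma(s)=C(1+s^2)^{-1}(1+\sqrt{\kappa tB}+t\sqrt V)$, and Theorem 1 gives (ii). ∎

### A.4 Proof of Theorem 2

We use the standard guarantee of phase estimation (Nielsen and Chuang, 2000, Section 5.2.1). For an absolute constant $C_0$, measuring $J^{-1/2}\sum_{j=0}^{J-1}e^{ijx}|j\rangle$ in the Fourier basis locates $x$ modulo $2\pi$ within $C_0/J$, with probability at least $0.9$.

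Choose $\tau>0$ so that $0\le\tau F\le1$ on the unit sphere of $H$. Set $J=\lceil4C_0/(\tau c_\alpha\varepsilon)\rceil$ and
$$\phi_\psi=J^{-1/2}\sum_{j=0}^{J-1}e^{ij\tau F(\psi)}|j\rangle.$$
Measure $\phi_\psi$ in the Fourier basis, move the result to the nearest point of $[0,1]$ on the circle, and divide by $\tau$. This gives $F(\psi)$ within $c_\alpha\varepsilon/2$, with probability at least $0.9$.

Let $\mathcal X$ be any finite subset of $\mathcal E$. Every $t=j\tau$ with $j<J$ is at most $C/\varepsilon$. Let $v^{(j)}_\psi$ be the vectors provided by Lemma 2(ii) for $t=j\tau$. Averaging their identities (1) shows that $J^{-1/2}\bigoplus_jv_\psi^{(j)}$ satisfies (1) for the family $(\phi_\psi)$. This family therefore has cost at most
$$\Gamma=C\big(1+\sqrt{\kappa B/\varepsilon}+\sqrt V/\varepsilon\big).$$
By Lemma 1, it can be prepared within distance $0.01$ using $N=O(\Gamma)$ reflections, hence $2N+1$ queries. The number $N$ does not depend on $\mathcal X$.

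Now choose $\mathcal X$ so that every $\psi\in\mathcal E$ is within $\zeta$ of some $\psi'\in\mathcal X$. This is possible because the sphere is compact. Since $\|R_\psi-R_{\psi'}\|\le4\zeta$, the final states of the algorithm on $\psi$ and on $\psi'$ differ by at most $(4N+1)\zeta$. Take $\zeta$ so small that this is below $0.01$ and, by uniform continuity, $|F(\psi)-F(\psi')|\le c_\alpha\varepsilon/2$.

For every $\psi\in\mathcal E$, the output $\widehat F$ is then within $c_\alpha\varepsilon$ of $F(\psi)$ with probability at least $4/5$. Return $\widehat T=(\ell-\widehat F)/c_\alpha$ and apply Lemma 2(i). ∎

### A.5 Proof of Theorem 3

Let $\alpha=1$ and $\delta=c\varepsilon/r$. Then $B_\delta=\sum_i\lambda_i/(\lambda_i+\delta)\le r$.

We may take $h_\delta(\lambda)=\log(\lambda+\delta)$, whose absolute value is at most $1+|\log\lambda|$. In $\sum_i\lambda_i\log^2\lambda_i$, the eigenvalues at least $r^{-2}$ contribute at most $4\log^2r$ in total. Every other nonzero eigenvalue contributes at most $C\sqrt{\lambda_i}\le C/r$. Hence $V_\delta\le C\log^2(2r)$.

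Theorem 2 with accuracy $\varepsilon/2$ gives $O(\sqrt{\kappa r/\varepsilon}+\log(2r)/\varepsilon)$ queries. Take $\kappa=d$, and take $r=d$ if no bound on the rank is known. ∎

### A.6 Proof of Theorem 4

We first treat the case where an upper bound on $P_\alpha$ is known.

**Lemma 3.** *Let $\alpha\ne1$, $0<m\le2d$ and $0<\varepsilon\le1$. Under the promise $P_\alpha\le m$, one can estimate $P_\alpha$ within $\varepsilon m$, with probability at least $4/5$, using $Cm^{-1/(2\alpha)}q(\varepsilon)$ queries, where*
$$q(\varepsilon)=\begin{cases}\sqrt\kappa\,(d/\varepsilon)^{1/(2\alpha)}+d^{1/(2\alpha)-1/2}/\varepsilon,&0<\alpha<1,\\[2pt] \sqrt\kappa\,d^{1/(2\alpha)}/\sqrt\varepsilon+1/\varepsilon,&1<\alpha<2.\end{cases}$$

*Proof.* Recall that $P_\alpha=1+(1-\alpha)T_\alpha$. Apply Theorem 2 with $r=d$, accuracy $\varepsilon m/2$ and $\delta=(c\varepsilon m/d)^{1/\alpha}$. For $c$ small, $\delta\le1$ and the total error is at most $\varepsilon m$. It remains to bound $B_\delta$ and $V_\delta$.

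Suppose $\alpha<1$. Then $B_\delta\le d\delta^{\alpha-1}$, so $\sqrt{\kappa B_\delta/(\varepsilon m)}\le C\sqrt{\kappa/\delta}$, which is the first term. Also $V_\delta\le C\sum_i\lambda_i(\lambda_i+\delta)^{2\alpha-2}$.

- If $\alpha\le1/2$, then $V_\delta\le Cd\delta^{2\alpha-1}$. So $\sqrt{V_\delta}/(\varepsilon m)\le C(d\delta)^{-1/2}$, which the first term absorbs.
- If $\alpha>1/2$, Hölder's inequality gives $V_\delta\le C\sum_i\lambda_i^{2\alpha-1}\le Cm^{2-1/\alpha}d^{1/\alpha-1}$, which yields the second term.

Suppose $\alpha>1$. Hölder's inequality gives $B_\delta\le\sum_i\lambda_i^{\alpha-1}\le m^{1-1/\alpha}d^{1/\alpha}$. Moreover $|h_\delta(\lambda)-h_\delta(0)|\le C\lambda^{\alpha-1}$. By monotonicity of the $\ell_p$ norms, $V_\delta\le C\sum_i\lambda_i^{2\alpha-1}\le Cm^{2-1/\alpha}$. These two bounds give the claim. ∎

For (i), apply Lemma 3 with $m=d^{1-\alpha}$ and relative accuracy $(1-\alpha)\varepsilon/m$.

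For (ii) and (iii), note that $P_\alpha$ lies between $m_0=\min(1,d^{1-\alpha})$ and $\max(1,d^{1-\alpha})$. Put $m_j=2^jm_0$, and start from the least $j$ with $m_j\ge\max(1,d^{1-\alpha})$. At a stage $j\ge1$, estimate $P_\alpha$ within $m_j/8$, with failure probability at most $2^{-j}/10$, by taking the median of $O(j)$ runs of Lemma 3. Stop if the estimate is at least $3m_j/8$. Otherwise pass to stage $j-1$. Stop in any case on reaching $j=0$.

If no stage fails, the promise $P_\alpha\le m_j$ holds at every stage reached, and the final value $m$ satisfies $m/4\le P_\alpha\le m$. This happens with probability at least $0.9$. The search costs at most
$$C\sum_{j\ge1}j\,2^{-j/(2\alpha)}m_0^{-1/(2\alpha)}q(1/8)\le Cm_0^{-1/(2\alpha)}q(1).$$
A last call to Lemma 3 with relative accuracy $c\varepsilon$ gives $S_\alpha$ within $\varepsilon$. The overall success probability is at least $0.9\cdot0.8>2/3$. The total cost is $O(m_0^{-1/(2\alpha)}q(\varepsilon))$, which is (ii) for $\alpha<1$ and (iii) for $\alpha>1$. ∎

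### A.7 Proof of Theorem 5

The upper bounds are Theorem 4 with $\kappa=1$. For the lower bounds we combine the polynomial method (Beals et al., 2001) with priors having matching moments, as in Wu and Yang (2016).

Write $n=d-1$ and label the symbols $0,\dots,n$. For a real unit vector $a$, put $\psi_a=\sum_ia_i|i\rangle|i\rangle$. Take $d'=d+1$, so that the initial vector $o$ can be chosen orthogonal to every $\psi_a$. Then
$$U_a=I-|o-\psi_a\rangle\langle o-\psi_a|$$
is a valid oracle for the distribution $p_i=a_i^2$, and its entries are quadratic in $a$.

Consider an algorithm making $q$ queries. The probability that its output exceeds a given threshold is a polynomial of degree at most $4q$ in $a$. Average over the signs of the $a_i$ and substitute $p_0=1-\sum_{i\ge1}p_i$. The result is a polynomial $\pi(p_1,\dots,p_n)$ of degree at most $2q$, with values in $[0,1]$ on the simplex.

**Two priors.** Let $k=\lceil\log n\rceil\ge2$ and $\mathcal Z=\{0,2,3\}\cup\{1^2,2^2,\dots,k^2\}$. Define weights $\omega_z$ by the partial fraction expansion
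$$\sum_{z\in\mathcal Z}\frac{\omega_z}{z+\xi}=\frac1\xi\prod_{y\in\mathcal Z\setminus\{0\}}\Big(1+\frac\xi y\Big)^{-1}.\tag{9}$$
Expanding at $\xi=\infty$ shows that $\sum_z\omega_zz^j=0$ for $0\le j\le k+1$. We have $\omega_0=1$, and $|\omega_z|=\prod_{y\ne0,z}|1-z/y|^{-1}$ for $z\neq0$. In particular $|\omega_2|$ and $|\omega_3|$ are bounded uniformly in $k$, and
$$|\omega_{j^2}|=\frac{2(k!)^2}{(k-j)!\,(k+j)!}\cdot\frac6{|(j^2-2)(j^2-3)|}\le\frac{12}{|(j^2-2)(j^2-3)|}.$$
Hence $\sum_z(1+z)|\omega_z|\le C$.

Let $\nu_+$ and $\nu_-$ be the normalized positive and negative parts of $\omega$. They are supported in $[0,k^2]$ and have the same moments up to order $k+1$. The numbers $\mu_\pm=\int z^\alpha d\nu_\pm$ are at most $C$. Use the representation
$$z^\alpha=\frac{\sin\pi\alpha}\pi\int_0^\infty\Big(1-\frac\xi{z+\xi}\Big)\xi^{\alpha-1}d\xi$$
together with (9) and the bound $\sum_{y\ne0}1/y<3$. This gives
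$$-\sum_z\omega_zz^\alpha\ge\frac{\sin\pi\alpha}\pi\int_0^1e^{-3}\xi^{\alpha-1}d\xi.$$
Therefore $\mu_--\mu_+\ge c$.

**Separation.** Let $A$ be a large constant, and assume $\varepsilon\le1/A$. Put $\delta=(A\varepsilon/n)^{1/\alpha}$ and $p_i=\delta z_i$, where $z_1,\dots,z_n$ are independent with law $\nu_\pm$. Below, $o(1)$ refers to $n\to\infty$, uniformly in $\varepsilon$. Since $\delta\le n^{-1/\alpha}$,
$$\sum_{i\ge1}p_i\le nk^2\delta=A\varepsilon\,k^2\delta^{1-\alpha}=A\varepsilon\cdot o(1).$$
In particular this sum is at most $1/2$ for large $n$. The average of the $z_i^\alpha$ has standard deviation at most $k^{2\alpha}/\sqrt n=o(1)$. So, with probability at least $0.99$,
$$P_\alpha=1+A\varepsilon(\mu_\pm+o(1))\le C.$$
For $A$ large, the typical values of either entropy under the two priors are separated by more than $2\varepsilon$. Placing the threshold midway, a successful algorithm must satisfy
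$$|\mathbb E_+\pi-\mathbb E_-\pi|\ge0.3.\tag{10}$$

**Indistinguishability.** Fix all coordinates but one at values in the support of the priors. As a function of the remaining coordinate, $\pi$ has degree at most $2q$ and is bounded by $1$ on $[0,1/2]$.

By V. A. Markov's inequality (Borwein and Erdélyi, 1995, Section 5.2), a polynomial of degree at most $D$ bounded by $1$ on $[-1,1]$ has $k$th derivative at most $D^{2k}/(2k-1)!!$ in absolute value there. Hence, on $[0,k^2\delta]$, the function $\pi$ differs from its Taylor polynomial of degree $k-1$ by at most
$$\frac{(k^2\delta)^k\,4^k(2q)^{2k}}{k!\,(2k-1)!!}=\frac{(32q^2\delta k^2)^k}{(2k)!}\le(8e^2q^2\delta)^k.$$
The Taylor polynomial has the same mean under both priors. Changing the law of the coordinates one at a time therefore gives
$$|\mathbb E_+\pi-\mathbb E_-\pi|\le2n(8e^2q^2\delta)^k.$$
If $8e^2q^2\delta\le e^{-2}$, the right side is at most $2/n$, which contradicts (10). Thus $q\ge c\delta^{-1/2}\ge c(d/\varepsilon)^{1/(2\alpha)}$.

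**The second terms.** Consider $p(y)=(1-y,y/n,\dots,y/n)$, for which $P_\alpha=(1-y)^\alpha+n^{1-\alpha}y^\alpha$. Let $y_0\le1/4$ and $0<\Delta\le1$. For large $n$, passing from $y_0$ to $y_0(1+\Delta)$ increases $P_\alpha$ by at least $cn^{1-\alpha}y_0^\alpha\Delta$.

The corresponding oracles, with $a_i=\sqrt{p_i}$, differ by at most $C\sqrt{y_0}\,\Delta$ in operator norm. After $q$ queries the final states differ by at most $Cq\sqrt{y_0}\,\Delta$. So distinguishing them requires $q\ge c/(\sqrt{y_0}\,\Delta)$.

For $T_\alpha$, take $y_0=1/4$ and $\Delta=A\varepsilon n^{\alpha-1}$. For $S_\alpha$, take $y_0=n^{1-1/\alpha}$ and $\Delta=A\varepsilon$, so that $P_\alpha\le3$. In each case the entropies differ by more than $2\varepsilon$ when $A$ is large. We obtain $q\ge cd^{1-\alpha}/\varepsilon$ and $q\ge cd^{1/(2\alpha)-1/2}/\varepsilon$ respectively. ∎

## References

Acharya, J., Issa, I., Shende, N. V. and Wagner, A. B. (2020). Estimating quantum entropy. *IEEE Journal on Selected Areas in Information Theory*, 1:454–468.

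Beals, R., Buhrman, H., Cleve, R., Mosca, M. and de Wolf, R. (2001). Quantum lower bounds by polynomials. *Journal of the ACM*, 48:778–797.

Belovs, A., Jeffery, S. and Yolcu, D. (2024). Taming quantum time complexity. *Quantum*, 8:1444.

Belovs, A. and Yolcu, D. (2023). One-way ticket to Las Vegas and the quantum adversary. arXiv:2301.02003.

Borwein, P. and Erdélyi, T. (1995). *Polynomials and Polynomial Inequalities*. Springer.

Chen, K., Gao, M., Li, T., Wang, Q. and Wang, X. (2026). Quantum multi-level estimation of functionals of discrete distributions. arXiv:2605.03685. Cited as Chen et al. (2026).

Chen, K. and Wang, Q. (2026). Nearly sample-optimal estimators for quantum Rényi and Tsallis entropies. arXiv:2608.18070.

Chen, Z., Gao, M. and Wang, Q. (2026). Optimal von Neumann entropy estimation. arXiv:2608.11151.

Fanizza, M., O'Donnell, R. and Wadhwa, C. (2026). Spectrum estimation is almost as hard as tomography. arXiv:2607.29680.

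Gao, C., Xiong, Z. and Li, L. (2026). Quantum Tsallis entropy estimation: near-optimal bounds and high-precision improvements. arXiv:2610.22983.

Gilyén, A. and Li, T. (2020). Distributional property testing in a quantum world. *Proceedings of ITCS 2020*.

Huang, J., Li, C., Zhang, L.-F., Wu, Y. and Zhang, Y. (2026). Breaking the multiplicative overhead in quantum entropy estimation. arXiv:2609.40179.

Kothari, R. and O'Donnell, R. (2023). Mean estimation when you have the source code; or, quantum Monte Carlo methods. *Proceedings of SODA 2023*.

Lee, T., Mittal, R., Reichardt, B. W., Špalek, R. and Szegedy, M. (2011). Quantum query complexity of state conversion. *Proceedings of FOCS 2011*.

Lloyd, S., Mohseni, M. and Rebentrost, P. (2014). Quantum principal component analysis. *Nature Physics*, 10:631–633.

Nielsen, M. A. and Chuang, I. L. (2000). *Quantum Computation and Quantum Information*. Cambridge University Press.

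Shin, M. and Jeong, K. (2025). Near optimal quantum algorithm for estimating Shannon entropy. arXiv preprint.

Sørensen, A. and Mølmer, K. (2000). Entanglement and quantum computation with ions in thermal motion. *Physical Review A*, 62:022311.

Tang, E., Wright, J. and Zhandry, M. (2025). Conjugate queries can help. arXiv:2510.07622.

Wang, Q. (2026). A unified complexity framework for quantum property testing. arXiv:2608.02600.

Wang, X., Zhang, S. and Li, T. (2024). A quantum algorithm framework for discrete probability distributions with applications to Rényi entropy estimation. *IEEE Transactions on Information Theory*, 70.

Wu, Y. and Yang, P. (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Transactions on Information Theory*, 62:3702–3720.

Xiong, Z., Gao, C. and Li, L. (2026). Towards quantum query-optimal Rényi entropy estimation. arXiv:2610.19936.
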